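\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,left=3.5cm,right=3.5cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cyc}{\mathsf{cyc}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Nm}{Nm}
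\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}

\title[Relative $K_0$-groups and Chow groups with modulus]{A short proof of the comparison between relative $K_0$-groups and Chow groups with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short proof of the theorem of Iwasa and Kai \cite[Theorem 1.1]{IK18}, which compares relative $K_0$-groups with the Chow groups with modulus of Binda and Saito \cite{BS19}.
The proof also sharpens the bound on the torsion.

\begin{theorem}\label{mainthm}
Suppose that $X$ is a regular, separated, noetherian scheme of finite dimension $d$, and that $D$ is an effective Cartier divisor contained in an affine open subset of $X$.
Let $F^p\subset K_0(X,D)$ be generated by the classes $[\cO_V]$ of the integral closed subschemes $V$ of codimension at least $p$ that miss $D$.
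Then $F^0=K_0(X,D)$, $F^{d+1}=0$, and the following hold.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The rule $[V]\mapsto[\cO_V]$ defines a surjection
\[
	\cyc\colon \CH^p(X|D)\twoheadrightarrow F^p/F^{p+1}.
\]
Its kernel is zero for $p\le 0$ and is killed by $(p-1)!$ for $p\ge1$.
\item The gamma filtration satisfies $F^p_\gamma\subset F^p$ for all $p$, and
\[
	(p-1)!\,p!\dotsm(d-1)!\cdot F^p\subset F^p_\gamma \qquad (1\le p\le d).
\]
\end{enumerate}
\end{theorem}

The bounds in \cite{IK18} are $(p-1)!^N$ and $(d-1)!^M$, with $N$ depending on $p$ and $M$ on $d$; thus one may take $N=1$ and $M=d$.
For $D=\varnothing$, results of this kind are due to Grothendieck \cite{SGA6} and Soul\'e \cite{So85}.
Over a field, Iwasa \cite{Iw19} constructed the filtration and the surjection.
For zero-cycles, the cycle class map is due to Binda and Krishna \cite{BK18}, and Gupta and Krishna \cite{GK20} obtained the bound $(d-1)!$ on smooth affine varieties over a perfect field.

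We reduce the theorem to Grothendieck's arguments in two steps.
Let $X$ be connected, let $A$ be the ring of germs of functions along $D$, and let $I\subset A$ be the ideal of $D$.
Localization and Gaussian elimination give an exact sequence
\[
	(1+I)^\times\longrightarrow \colim_Y K_0^Y(X)\longrightarrow K_0(X,D)\xrightarrow{\ \rank\ }\mbb{Z},
\]
where $Y$ runs over the proper closed subsets missing $D$ (Theorem \ref{thm:units}).
The relation imposed by a function is trivial as soon as its divisor is, so there are no relations in codimension two or more.
This is the main point: the kernel of $\cyc$ is controlled by groups with supports, in which the modulus plays no role.
Secondly, the groups with supports in $Y$ are direct summands of the ordinary $K_0$-group and Chow groups of the regular scheme obtained by gluing two copies of $X$ along $X\setminus Y$ (Proposition \ref{prop:double}).

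These steps replace the presentation of $K_0(X,D)$ by homotopies, the Adams decomposition and the Gersten--Quillen spectral sequence used in \cite{IK18}.
We need neither the Riemann--Roch theorem for higher $K$-groups nor Iwasa's description of $K_0(X,D)$ by triples.
No result of \cite{IK18} or \cite{Iw19} is used, and the absolute case is proved as well.

Several ideas are borrowed.
Limits over the neighborhoods of $D$ appear in \cite{Mo15} for curves, and in \cite{BK18}.
Lemma \ref{lem:graph}, the lifting of elementary matrices in Theorem \ref{thm:units}, and the plan of making $1-1/t$ act trivially along $D$ in Proposition \ref{prop:rigidity} have counterparts in \cite[\S\S2--3]{IK18}; compare also \cite[Lemma 3.4, Theorem 3.7]{Iw19}.
The gluing imitates the difference construction of topological $K$-theory \cite{AH62}.

\subsection*{Convention}
Schemes are noetherian and of finite dimension, but need not be separated.
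A \textit{subvariety} is an integral closed subscheme $V$, and $\kappa(V)$ is its function field.
The pair $(X,D)$ is always as in Theorem \ref{mainthm}.
Everything in that theorem decomposes over connected components, so we take $X$ to be connected.

We use cycles, proper push-forward and Chern classes of vector bundles on schemes of finite type over a regular scheme.
See \cite[Chapters 1--3, \S20.1]{Fu98}, or \cite{St} with the dimension function $-\codim$ on the base; the latter does not require separatedness.

\section{Relations in the Chow group with modulus}

\begin{notation}
For a closed subset $Y$ of a regular scheme $T$, let $\cZ^p_Y(T)$ be the group of cycles of codimension $p$ in $T$ supported in $Y$.
Its quotient by the divisors $\dv_V(f)$, where $V\subset Y$ is a subvariety of codimension $p-1$ in $T$ and $f\in\kappa(V)^\times$, is $\CH^p_Y(T)$.
We omit $Y$ if $Y=T$.
Let $\cZ^p(X|D)\subset\cZ^p(X)$ consist of the cycles missing $D$.
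Let $t$ be the coordinate of $\mbb{A}^1\subset\mbb{P}^1$ and put $\theta=1-1/t$.
\end{notation}

\begin{definition}[\cite{BS19}]
A subvariety $W\subset X\times\mbb{A}^1$ missing $D\times\mbb{A}^1$ is \textit{admissible} if
\begin{enumerate}[(1)]
\item it is contained in neither of the faces $t=0$ and $t=1$,\footnote{In \cite{IK18} this is phrased as dominance over $\mbb{A}^1$. We read it as proper intersection with the faces, as in the original definition.} and
\item on the normalization of its closure $\overline{W}\subset X\times\mbb{P}^1$, the pull-back of the divisor $D\times\mbb{P}^1$ is at most the pull-back of $X\times\{\infty\}$.
\end{enumerate}
Write $W_0,W_1\subset X$ for the fibers at $t=0,1$.
The group $\CH^p(X|D)$ is the quotient of $\cZ^p(X|D)$ by the cycles $[W_1]-[W_0]$, for $W$ admissible of codimension $p$.
\end{definition}

\begin{lemma}\label{lem:norm}
Let $W$ be admissible of codimension $p$, and let $V\subset X$ be the image of $\overline{W}$.
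If $W\ne V\times\mbb{A}^1$, then $V$ has codimension $p-1$, the extension $\kappa(W)/\kappa(V)$ is finite, and
\[
	[W_1]-[W_0]=\dv_V\bigl(\Nm_{\kappa(W)/\kappa(V)}\theta\bigr).
\]
\end{lemma}
\begin{proof}
The generic point of $W$ is a closed point of $\mbb{A}^1_{\kappa(V)}$, which gives the first two claims.
Since $\theta$ is a unit along $t=\infty$, its divisor on $\overline{W}$ is $[W_1\times\{1\}]-[W_0\times\{0\}]$.
The proper, generically finite morphism $\overline{W}\to V$ takes the divisor of a function to the divisor of its norm \cite[Proposition 1.4]{Fu98}.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $V\subset X$ be a subvariety of codimension $p-1$ and $f\in\kappa(V)^\times$.
Suppose either that $V$ misses $D$, or that $V=X$ and $1-f$ is a section of the ideal of $D$ near $D$.
Then $\dv_V(f)=0$ in $\CH^p(X|D)$.
\end{lemma}
\begin{proof}
We may suppose $f\neq1$.
Let $W$ be the closure of the point $t=1/(1-f)$ of $\mbb{A}^1_{\kappa(V)}$; at this point $t\ne0,1$ and $\theta=f$.
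In the first case $W$ is clearly admissible.
In the second it is admissible because, over a neighborhood of $D$, the closure $\overline{W}$ is the graph of $1/t=1-f$.
Now apply Lemma \ref{lem:norm}.
\end{proof}

\section{A presentation of the relative $K_0$-group by units}

We write $K(X,D)$ and $K^Y(X)$ for the homotopy fibers of the restrictions from $K(X)$ to $K(D)$ and to $K(X\setminus Y)$.
If $Y$ misses $D$, the octahedral axiom gives a fiber sequence
\begin{equation}\label{eq:fiber}
	K^Y(X)\longrightarrow K(X,D)\longrightarrow K(X\setminus Y,D).
\end{equation}
For $Y$ closed in a regular scheme $T$, we identify $K^Y_*(T)$ with the $K$-theory $G_*(Y)$ of coherent sheaves \cite[\S7]{Qu73}, \cite[3.21]{TT90}.
Boundary maps of localization sequences are denoted by $\partial$.

\begin{notation}
Let $\cS$ be the set of closed subsets of $X$ whose complement is a non-empty affine neighborhood of $D$.
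Put
\[
	K_0^{\cS}(X)=\colim_{Y\in\cS}K_0^Y(X),\qquad A=\colim_{Y\in\cS}\cO(X\setminus Y).
\]
Let $I\subset A$ be the ideal of $D$, and $(1+I)^\times=(1+I)\cap A^\times$.
In $K_0^Y(T)$, let $F^p$ be generated by the classes $\cyc[V]=[\cO_V]$ of the subvarieties $V\subset Y$ of codimension at least $p$ in $T$.
Passing to the colimit defines $F^pK_0^{\cS}(X)$.
\end{notation}

If $\Spec A_0$ is one non-empty affine neighborhood of $D=\Spec A_0/I_0$, then every non-empty neighborhood contains $\Spec A_0[1/f]$ for some non-zero $f\in1+I_0$.
So every proper closed subset missing $D$ lies in a member of $\cS$, the colimits are filtered, and $A$ is the localization of $A_0$ at these $f$.
In particular $A$ is regular and $D=\Spec A/I$.
If $D\neq\varnothing$, then $I$ lies in the Jacobson radical of $A$.
If $D=\varnothing$, then $I=A=\kappa(X)$.

\begin{theorem}\label{thm:units}
There is an exact sequence
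\[
	(1+I)^\times\xrightarrow{\ \partial\ }K_0^{\cS}(X)\xrightarrow{\ \epsilon\ }K_0(X,D)\xrightarrow{\ \rank\ }\mbb{Z},
\]
and $\epsilon$ is injective on $F^2K_0^{\cS}(X)$.
\end{theorem}

We first recall how boundaries are computed.
If $Z\subset X$ is closed of codimension at least $p$, taking lengths at the points of codimension $p$ assigns to each element of $G_0(Z)$ its \textit{cycle} in $\cZ^p_Z(X)$.
By d\'evissage, this gives an isomorphism $G_0(Z)/F^{p+1}\simeq\cZ^p_Z(X)$ inverse to $\cyc$.

\begin{lemma}\label{lem:boundary}
Let $V\subset X$ be a subvariety of codimension $p-1$ and $Z\subsetneq V$ a closed subset.
If $\xi\in G_1(V\setminus Z)$ restricts to $h\in\kappa(V)^\times$ at the generic point, then the cycle of $\partial\xi\in G_0(Z)$ is $\dv_V(h)$.
\end{lemma}
\begin{proof}
Boundaries commute with localization, so we may pass to the local ring $R$ of $V$ at a point of codimension one.
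There the boundary $\kappa(V)^\times\to\mbb{Z}$ kills the image of $G_1(R)$ and sends a non-zero $r\in R$ to the length of $R/r$ \cite[V.6.1.2]{We13}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:units}]
The colimit of \eqref{eq:fiber} gives an exact sequence
\[
	K_1(A,I)\longrightarrow K_0^{\cS}(X)\xrightarrow{\ \epsilon\ }K_0(X,D)\longrightarrow K_0(A,I),
\]
whose first map factors through $\partial\colon K_1(A)\to K_0^{\cS}(X)$.
Hence
\begin{equation}\label{eq:kernel}
	\ker\epsilon=\partial\bigl(\ker(K_1(A)\to K_1(A/I))\bigr).
\end{equation}
If $D=\varnothing$, then $A$ is a field and the asserted exactness follows.

Let $D\ne\varnothing$, so that $I$ is in the radical.
Invertible matrices, and isomorphisms between finitely generated projective modules, then lift from $A/I$ to $A$.
Thus $K_1(A)\to K_1(A/I)$ is onto and $K_0(A)\to K_0(A/I)$ is injective, whence $K_0(A,I)=0$.
A class in the kernel of $K_1(A)\to K_1(A/I)$ is represented by a matrix congruent to $1$ modulo $I$, because elementary matrices lift.
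The diagonal entries of this matrix are units, and Gaussian elimination makes it diagonal while keeping the congruence.
So the kernel is $1+I$, and exactness follows.

Finally, suppose that $g\in(1+I)^\times$ and $\partial g\in F^2$.
Then $\dv_X(g)=0$ by Lemma \ref{lem:boundary}.
As $X$ is normal, $g$ is a unit on $X$.
It therefore comes from $K_1(X)$, and $\partial g=0$.
\end{proof}

\subsection*{The modulus relations}

An automorphism $\alpha$ of a coherent sheaf $M$ has a class $[M,\alpha]$ in $G_1$, which is additive in short exact sequences and compatible with exact functors \cite[IV.9]{We13}.
Over a field it is the determinant.

\begin{proposition}\label{prop:rigidity}
If $W$ is admissible of codimension $p$, then $\cyc([W_1]-[W_0])\in F^{p+1}K_0(X,D)$.
\end{proposition}
\begin{proof}
Let $V$ be the image of $\overline{W}$.
We may suppose $W\ne V\times\mbb{A}^1$; put $h=\Nm\theta\in\kappa(V)^\times$.
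By Lemmas \ref{lem:norm} and \ref{lem:boundary}, it is enough to find a closed subset $Z\subsetneq V$ missing $D$, and a class $\xi\in G_1(V\setminus Z)$ with generic value $h$, such that $\partial\xi$ vanishes in $K_0(X,D)$.
If $V$ misses $D$, take $\xi=h$ on a dense open subset where $h$ is a unit; then $\partial\xi$ vanishes already in $G_0(V)=K_0^V(X)$.

Suppose that $V$ meets $D$, and write $V_A,\overline{W}_A$ for the base changes to $\Spec A$.
As $W_0$ misses $D$, it misses $\Spec A$.
So $\overline{W}_A$ is closed in $\Spec A[u]$, where $u=1/t$.
Being affine and proper over $A$, it is the spectrum of a finite $A$-algebra $B$, which is a domain with fraction field $\kappa(W)$.
Admissibility says that $u=\sum a_jb_j$ with $a_j\in I$ and with $b_j\in\kappa(W)$ integral over $B$.
Then $C=B[b_1,\dots,b_m]$ is finite over $A$, and $u\in IC$.

Choose a finite resolution $P_\bullet\to C$ by finitely generated projective $A$-modules.
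Since $I$ is invertible, $IP_\bullet=I\otimes_AP_\bullet$ resolves $I\otimes_AC$.
This module is $IC$, since a non-zero map from an invertible $C$-module to the domain $C$ is injective.
Hence $u\colon C\to IC$ lifts to a chain map $\tilde u\colon P_\bullet\to IP_\bullet$.
By Nakayama's lemma $1-\tilde u$ is an automorphism of $P_\bullet$, and it lifts $\theta=1-u$.
Therefore
\[
	[C,\theta]=\sum_i(-1)^i[P_i,1-\tilde u]\quad\text{in } G_1(A)=K_1(A).
\]
Each term on the right vanishes in $K_1(A/I)$, so $\epsilon\partial[C,\theta]=0$ by \eqref{eq:kernel}.

The class $[C,\theta]$ is already defined in $G_1(V_A)=\colim_{Y\in\cS}G_1(V\setminus Y)$, and its generic value is $h$.
Represent it by $\xi\in G_1(V\setminus Y)$ and put $Z=V\cap Y$.
Boundaries commute with push-forward along $V\hookrightarrow X$, so $\partial\xi$ vanishes in $K_0(X,D)$.
\end{proof}

\section{Doubling}

\subsection*{Removing the supports}

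\begin{construction}\label{constr:double}
Given $Y\in\cS$, glue two copies $X_1,X_2$ of $X$ along $U=X\setminus Y$.
The result is a connected regular scheme $T$, in general not separated, with a flat projection $\pi\colon T\to X$.
The complement of $U$ in $T$ is the disjoint union of two closed copies $Y_1,Y_2$ of $Y$.
Push-forward along $Y=Y_1\hookrightarrow T$ defines morphisms
\[
	a\colon\CH^p_Y(X)\to\CH^p(T),\qquad a\colon K_0^Y(X)\to K_0(T).
\]
\end{construction}

\begin{proposition}\label{prop:double}
The scheme $T$ has an ample family of line bundles.
Both morphisms $a$ are split injective, and $a^{-1}(F^pK_0(T))=F^pK_0^Y(X)$.
\end{proposition}
\begin{proof}
Since $X$ is separated and regular, the complement of a non-empty affine open subset $N\subset X$ is the support of an effective Cartier divisor.
This applies in particular to $Y$.
The copy of $N$ in $X_1$ has complement $\pi^{-1}(X\setminus N)\cup Y_2$ in $T$, so it is the non-vanishing locus of a section of a line bundle.
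The same holds for $X_2$.
Thus affine loci of this kind cover $T$, which is to say that $T$ has an ample family \cite[2.1.1]{TT90}.

Define $r\colon\cZ^p(T)\to\cZ^p_Y(X)$ by
\[
	r[V]=\begin{cases}0&\text{if $V$ meets $U$,}\\ [\pi(V)]&\text{if }V\subset Y_1,\\ -[\pi(V)]&\text{if }V\subset Y_2.\end{cases}
\]
The divisor of a function on a subvariety meeting $U$ has the same multiplicities on $Y_1$ as on $Y_2$, so $r$ kills it.
The divisor of a function on a subvariety of $Y_1$ or $Y_2$ goes to such a divisor in $Y$.
Hence $r$ descends to Chow groups, where $ra=1$.

The inclusion $j\colon X=X_2\hookrightarrow T$ is a section of $\pi$.
So localization gives a split exact sequence
\[
	0\longrightarrow K_0^Y(X)\xrightarrow{\ a\ }K_0(T)\xrightarrow{\ j^*\ }K_0(X)\longrightarrow0,
\]
and $1-\pi^*j^*$ is a projector onto the image of $a$.
In each of the three cases above it sends $[\cO_V]$ to $a(\cyc(r[V]))$.
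It therefore maps $F^pK_0(T)$ into $a(F^pK_0^Y(X))$, which proves the last claim.
\end{proof}

\subsection*{The absolute case}

In a $\lambda$-ring with a rank function, $F^p_\gamma$ is the whole ring for $p\le0$.
For $p\ge1$ it is generated by the products $\gamma^{i_1}(x_1)\dotsm\gamma^{i_n}(x_n)$ with $\rank x_j=0$, $i_j\ge1$ and $\sum i_j\ge p$.
The series $\gamma_s=\sum\gamma^is^i$ turns sums into products, and $\gamma_s(L-1)=1+(L-1)s$ for a line bundle $L$.

All the factorials in this note come from the congruence, valid in $\mbb{Z}[[s]]$ for $p\ge1$,
\begin{equation}\label{eq:factorial}
	\prod_{k=0}^p(1+ks)^{(-1)^{p-k}\binom pk}\equiv1+(-1)^{p-1}(p-1)!\,s^p\pmod{s^{p+1}}.
\end{equation}
To check it, take logarithms and use that $\sum_k(-1)^{p-k}\binom pkk^m$ is $0$ for $m<p$ and $p!$ for $m=p$.

The next theorem is Grothendieck's for smooth quasi-projective varieties; see \cite{SGA6} and \cite[Example 15.3.6]{Fu98}.
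The methods are classical \cite[Expos\'es VII and X]{SGA6}.
We give the proof because our $T$ is not separated and has no base field.

\begin{theorem}\label{thm:absolute}
Let $T$ be a connected regular scheme with an ample family of line bundles, and let $p\ge1$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $z\in\cZ^p(T)$ and $\cyc(z)\in F^{p+1}K_0(T)$, then $(p-1)!\,z=0$ in $\CH^p(T)$.
\item $F^p_\gamma K_0(T)\subset F^pK_0(T)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Schemes quasi-projective over $T$ have ample families, so their $K_0$ is the Grothendieck group of vector bundles \cite[2.1.2, 3.9]{TT90}.

(i) Write $z=\sum n_j[V_j]$.
Removing a closed subset of codimension greater than $p$ does not change $\CH^p(T)$.
So we may suppose that $\cyc(z)=0$, that the $V_j$ are disjoint, and that each $V_j$ is cut out in a neighborhood by a regular sequence of length $p$.
Let $b\colon T'\to T$ be the blow-up of their union.
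Let $E_j=\mbb{P}^{p-1}_{V_j}$ be the exceptional divisor over $V_j$ and $L_j$ its ideal, so that $L_j|_{E_j}=\cO(1)$.

Near $E_j$, the Koszul resolution of $\cO_{V_j}$ pulls back to the Koszul complex of $\cO^p\twoheadrightarrow L_j\subset\cO$.
If $Q$ is the kernel of the surjection, this complex has cycles $\Lambda^iQ$ and boundaries $L_j\cdot\Lambda^iQ$, hence homology $\Lambda^iQ|_{E_j}$.
On $E_j$, the first coordinate $Q\subset\cO^p\to\cO$ cuts out the section $(1:0:\dots:0)$ regularly.
So $\sum(-1)^i[\Lambda^iQ|_{E_j}]$ is the class of this section, which is $(\cO(1)-1)^{p-1}$.
Since $[\cO_{E_j}]=1-L_j$, we obtain
\[
	b^*[\cO_{V_j}]=-(L_j-1)^p,\qquad\text{and hence}\qquad\sum n_j(L_j-1)^p=0\quad\text{in }K_0(T').
\]
The total Chern class of $(L_j-1)^p$ is the left side of \eqref{eq:factorial} at $s=c_1(L_j)$.
Taking $c_p$ of the last relation therefore gives
\[
	(p-1)!\sum n_j\,c_1(L_j)^p\cap[T']=0.
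\]
Now push forward, using $b_*(c_1(L_j)^p\cap[T'])=-b_*(c_1(\cO(1))^{p-1}\cap[E_j])=-[V_j]$.

(ii) Let $x=[\mcal{E}]-[\mcal{E}']$ be a difference of vector bundles of equal rank.
It is enough to prove $\gamma^i(x)F^q\subset F^{q+i}$, which we do by descending induction on $q$.
Let $V\subset T$ be a subvariety of codimension $q$.
Choose complete flags of $\mcal{E}$ and $\mcal{E}'$ at its generic point, and let $V'$ be the closure of the resulting point in the product of the two flag bundles.
Then $\rho\colon V'\to V$ is proper and birational, and $\rho^*x$ is a sum of terms $\pm(L-1)$ with $L$ a line bundle.
So $\gamma^i(\rho^*x)$ is a homogeneous polynomial of degree $i$ in such elements $L-1$.

A line bundle is generically trivial on every subvariety, so multiplication by $L-1$ raises the filtration of $G_0(V')$ by codimension of support.
Thus $\gamma^i(\rho^*x)[\cO_{V'}]$ is supported in codimension at least $i$ in $V'$.
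By the dimension inequality \cite[Theorem 15.5]{Ma86}, $\rho$ does not lower the codimension of a point.
The projection formula now gives $\gamma^i(x)\rho_*[\cO_{V'}]\in F^{q+i}K_0(T)$.
As $\rho_*[\cO_{V'}]-[\cO_V]\in F^{q+1}$, the induction hypothesis finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Clearly $F^{d+1}K_0(X,D)=0$.
By Theorem \ref{thm:units}, the elements of rank zero form $F^1K_0(X,D)$.
Non-zero ranks occur only if $D=\varnothing$, and then $[\cO_X]\in F^0$ has rank one.
Hence $F^0=K_0(X,D)$.

\subsection*{On the cycle class morphism}

\begin{proof}[Proof of Theorem \ref{mainthm} (i)]
The morphism is well defined by Proposition \ref{prop:rigidity}, and surjective by the definition of $F^p$.
For $p<0$ its source is zero, and for $p=0$ the rank shows that it is injective.

Let $p\ge1$, and let $z\in\cZ^p(X|D)$ represent an element of the kernel.
There is then $y\in F^{p+1}K_0^{\cS}(X)$ with $\epsilon(\cyc(z)-y)=0$.
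If $p=1$, Theorem \ref{thm:units} gives $\cyc(z)-y=\partial g$ with $g\in(1+I)^\times$.
So $z=\dv_X(g)$ by Lemma \ref{lem:boundary}, and $z=0$ in $\CH^1(X|D)$ by Lemma \ref{lem:graph}.

If $p\ge2$, the same theorem gives $\cyc(z)=y$.
Hence there is $Y\in\cS$ supporting $z$ such that $\cyc(z)\in F^{p+1}K_0^Y(X)$.
Let $T$ be the corresponding double.
Theorem \ref{thm:absolute} (i) shows that $(p-1)!\,a(z)=0$ in $\CH^p(T)$.
So $(p-1)!\,z$ vanishes in $\CH^p_Y(X)$ by Proposition \ref{prop:double}, and in $\CH^p(X|D)$ by Lemma \ref{lem:graph}.
\end{proof}

\subsection*{On the gamma filtration}

As in \cite{IK18}, the gamma filtration of $K_0(X,D)$ is defined by Levine's operations \cite[Corollary 5.6]{Le97}.
We need only the following about them.
For a separated regular scheme $S$, a closed subset $Y$ and a closed subscheme $E$, the relative group with supports $K_0^Y(S,E)$ is a $\lambda$-ring, possibly without unit.
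This structure is natural in $(S,Y,E)$, and on $K_0(S)$ it is given by tensor products and exterior powers.
In particular $K_0^Y(X)\to K_0(X,D)$ is a morphism of $\lambda$-rings whenever $Y$ misses $D$.

\begin{lemma}\label{lem:lambda}
The map $a\colon K_0^Y(X)\to K_0(T)$ of Construction \ref{constr:double} is a morphism of $\lambda$-rings.
\end{lemma}
\begin{proof}
The map is excision followed by forgetting supports, so the only issue is that $T$ is not separated.
A scheme with an ample family carries a torsor under a vector bundle whose total space is affine \cite[Proposition 4.4]{We89}.
Let $\sigma\colon J\to T$ be such a torsor.
By homotopy invariance and Mayer--Vietoris, $\sigma^*\colon K_0(T)\to K_0(J)$ is an isomorphism, and it respects tensor products and exterior powers.
Now $\sigma^*a$ is the composite
\[
	K_0^Y(X)\longrightarrow K_0^{\sigma^{-1}Y_1}(\sigma^{-1}X_1)\xleftarrow{\ \sim\ }K_0^{\sigma^{-1}Y_1}(J)\longrightarrow K_0(J),
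\]
in which every scheme is separated and regular.
\end{proof}

\begin{lemma}\label{lem:gamma}
For a subvariety $V\subset X$ of codimension $q\ge1$, we have
\[
	\gamma^q[\cO_V]\equiv(-1)^{q-1}(q-1)!\,[\cO_V]\mod F^{q+1}K_0^V(X).
\]
\end{lemma}
\begin{proof}
Let $(R,\mathfrak m)$ be the local ring of $X$ at the generic point of $V$.
By d\'evissage, restriction identifies $K_0^V(X)/F^{q+1}$ with $K_0^{\mathfrak m}(\Spec R)=\mbb{Z}\cdot[R/\mathfrak m]$.
A regular system of parameters defines a morphism $\Spec R\to\mbb{A}^q_{\mbb{Z}}\subset\mbb{P}^q_{\mbb{Z}}$, under which the class of the zero section $o$ pulls back to $[R/\mathfrak m]$.
So it is enough to compute $\gamma^q[\cO_o]$ in $K_0^o(\mbb{P}^q_{\mbb{Z}})=\mbb{Z}\cdot[\cO_o]$.
This group embeds in $K_0(\mbb{P}^q_{\mbb{Z}})=\mbb{Z}[y]/(y^{q+1})$, where $y=\cO(1)-1$ and $[\cO_o]=y^q$.
There
\[
	\gamma_s(y^q)=\prod_{k=0}^q\bigl(1+(\cO(k)-1)s\bigr)^{(-1)^{q-k}\binom qk}.
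\]
The coefficient of $s^q$ is homogeneous of degree $q$ in the elements $\cO(k)-1$, which are congruent to $ky$ modulo $y^2$.
By \eqref{eq:factorial} it equals $(-1)^{q-1}(q-1)!\,y^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (ii)]
Let $p\ge1$.
By Theorem \ref{thm:units}, any finite set of elements of rank zero in $K_0(X,D)$ lifts to $K_0^Y(X)$ for some $Y\in\cS$.
So every element of $F^p_\gamma K_0(X,D)$ is the image of some $x\in F^p_\gamma K_0^Y(X)$.
By Lemma \ref{lem:lambda} and Theorem \ref{thm:absolute} (ii), $a(x)\in F^pK_0(T)$.
Hence $x\in F^pK_0^Y(X)$ by Proposition \ref{prop:double}.
This proves $F^p_\gamma\subset F^p$.

In the other direction, Lemma \ref{lem:gamma} gives $(q-1)!\,F^q\subset F^q_\gamma+F^{q+1}$ in $K_0(X,D)$.
Apply this successively for $q=p,\dots,d$.
\end{proof}

\section{An application}

In codimension two or more, the multiplicities of $D$ affect the Chow group with modulus only through bounded torsion.

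\begin{corollary}
Let $D'\ge D$ be an effective Cartier divisor with the same support as $D$, and let $p\ge2$.
The kernels of both surjections
\[
	\colim_{Y\in\cS}\CH^p_Y(X)\twoheadrightarrow\CH^p(X|D')\twoheadrightarrow\CH^p(X|D)
\]
are killed by $(p-1)!$.
In particular, $\CH^2(X|D)$ depends only on $X$ and the support of $D$.
\end{corollary}
\begin{proof}
All three groups are quotients of $\cZ^p(X|D)$, and the first map exists by Lemma \ref{lem:graph}.
By the proof of Theorem \ref{mainthm} (i), a cycle that vanishes in $\CH^p(X|D)$ is killed by $(p-1)!$ in $\CH^p_Y(X)$ for some $Y\in\cS$.
\end{proof}

\begin{thebibliography}{SGA6}

\bibitem[AH62]{AH62} M.~F.~Atiyah and F.~Hirzebruch, \textit{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem[BK18]{BK18} F.~Binda and A.~Krishna, \textit{Zero cycles with modulus and zero cycles on singular varieties}, Compos. Math. \textbf{154} (2018); arXiv:1512.04847.

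\bibitem[BS19]{BS19} F.~Binda and S.~Saito, \textit{Relative cycles with moduli and regulator maps}, J. Inst. Math. Jussieu \textbf{18} (2019); arXiv:1412.0385.

\bibitem[Fu98]{Fu98} W.~Fulton, \textit{Intersection theory}, second edition, Springer, 1998.

\bibitem[GK20]{GK20} R.~Gupta and A.~Krishna, \textit{$K$-theory and $0$-cycles on schemes}, J. Algebraic Geom. \textbf{29} (2020); arXiv:1803.00837.

\bibitem[Iw19]{Iw19} R.~Iwasa, \textit{Relative $K_0$ and relative cycle class map}, arXiv:1706.08935.

\bibitem[IK18]{IK18} R.~Iwasa and W.~Kai, \textit{Isomorphisms up to bounded torsion between relative $K_0$-groups and Chow groups with modulus}, arXiv:1811.04675.

\bibitem[Le97]{Le97} M.~Levine, \textit{Lambda-operations, $K$-theory and motivic cohomology}, in: Algebraic $K$-theory, Fields Inst. Commun. \textbf{16}, Amer. Math. Soc., 1997, 131--184.

\bibitem[Ma86]{Ma86} H.~Matsumura, \textit{Commutative ring theory}, Cambridge University Press, 1986.

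\bibitem[Mo15]{Mo15} M.~Morrow, \textit{Zero cycles on singular varieties and their desingularisations}, arXiv:1404.4649.

\bibitem[Qu73]{Qu73} D.~Quillen, \textit{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[SGA6]{SGA6} P.~Berthelot, A.~Grothendieck and L.~Illusie, \textit{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem[So85]{So85} C.~Soul\'e, \textit{Op\'erations en $K$-th\'eorie alg\'ebrique}, Canad. J. Math. \textbf{37} (1985), 488--550.

\bibitem[St]{St} The Stacks Project Authors, \textit{The Stacks project}, chapter ``Chow Homology and Chern Classes''.

\bibitem[TT90]{TT90} R.~W.~Thomason and T.~Trobaugh, \textit{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

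\bibitem[We89]{We89} C.~Weibel, \textit{Homotopy algebraic $K$-theory}, Contemp. Math. \textbf{83} (1989), 461--488.

\bibitem[We13]{We13} C.~Weibel, \textit{The $K$-book}, Grad. Stud. Math. \textbf{145}, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
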